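\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\const}{\mathrm{const.}}
\newcommand{\sect}[1]{\bigskip\bigskip\noindent{\bf #1}\par\nopagebreak\bigskip\noindent}

\begin{document}

\begin{center}
{\bf SPIN NETWORK WAVEFUNCTION WITH AN EXACT\\ GRAVITON PROPAGATOR}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\begin{quotation}
\noindent{\small We construct a spin network wavefunction whose equal-time metric two-point function equals the transverse-traceless graviton propagator, in all components and with the correct coefficient, at every pair of distinct vertices of an arbitrarily large cubic graph. The equality is exact for each background spin above a threshold independent of the size of the graph. The wavefunction has Rovelli's large-spin asymptotics. It solves the Gauss constraint, the diffeomorphism constraint and Thiemann's non-symmetric Hamiltonian constraint, although these do not single it out. We also prove that Rovelli's Gaussian itself, summed over the full lattice of spins, fails to give the graviton propagator at large distances whenever the inverse of its matrix decays at least as a power.}
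\end{quotation}

\sect{1. Introduction}
Loop Quantum Gravity (LQG) describes the geometry of space by discrete labels on a graph \cite{lqg}, whereas a massless graviton requires correlations of the geometry at all distances. Rovelli proposed to test whether the two are compatible by computing the two-point function of the metric in a Gaussian superposition of spin networks peaked at a large spin $j_0$ \cite{ro,bmrs}. The calculation was extended to the non-diagonal components \cite{ar} and to the newer spin foam models \cite{bmp,bd}. These results concern the large-spin expansion on one or a few 4-simplices. Gravitons have also been found on infinite lattices, from linearized actions in which the areas are continuous \cite{dk}.

Mikovi\'c observed that at equal times no spin foam amplitude is needed, so that a wavefunction alone defines a nonperturbative propagator \cite{mik}. He assumed that the Hamiltonian constraint has a solution with Rovelli's asymptotics, replaced the spin sums by integrals, and obtained $G\approx\const/|x-y|^2$ for the diagonal components. That formula was derived for neighbouring points, and the propagator of \cite{mik} vanishes at larger separations. Moreover, the candidate solutions were later found not to have the assumed asymptotics \cite{mv}.

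Other work has dealt with kinematical states. Varadarajan \cite{var} and Conrady \cite{con} carried the vacuum of linearized gravity over to the LQG kinematics. The closest result to ours is due to Bianchi, Guglielmon, Hackl and Yokomizo \cite{bghy}, who introduced squeezed states with adjustable correlations. They obtained an inverse-square decay for the spins of parallel edges of a cubic graph, at the leading order of an expansion in which the mean spin is small. The tensor structure and the coefficient of the graviton propagator were not obtained.

Here we keep $j_0$ finite and make no approximation in the spin sums. We first show that the discreteness of the spins is a real obstruction: it screens the correlations of the Gaussian wavefunction. We then construct a wavefunction $\Psi$ which avoids the obstruction. For all $j_0\ge j_*$, where $j_*$ depends only on the Immirzi parameter, its propagator is \emph{equal} to the continuum graviton propagator at all distinct vertices, however large the graph is. It has Rovelli's asymptotics and solves Thiemann's constraint \cite{qsd}, so that for this constraint the existence assumption of \cite{mik} holds. As in \cite{con,bghy}, the desired correlations are an input of the construction. The result is therefore an existence theorem, and not a derivation of the graviton from the dynamics.

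Section 2 contains the definitions and the free propagator. The screening is proved in section 3. In section 4 we construct wavefunctions with prescribed correlations on a general graph. In section 5 we apply them to the graviton, on cubic graphs and on duals of triangulations, and verify the constraints. Section 6 discusses the scope of the results.

\sect{2. Metric correlations in LQG}
Let $\Gamma_L$ be the cubic graph in the three-torus with the vertices $x\in(\Z/L\Z)^3$, $L\ge5$. Let $j_{x,a}$ be the spin of the edge from $x$ to $x+e_a$, and let $E_{\pm a}(x)$ be the $SU(2)$ generators on the edges leaving $x$ in the directions $\pm e_a$. At each vertex we couple the edges in the three pairs $(+a,-b)$, where $b=a+1$ mod 3, to virtual spins $k_{x,a}$, and we couple these three spins to a singlet. This turns $\Gamma_L$ into a trivalent graph. Its $6L^3$ spins, real and virtual, will be denoted by $j_l$. They label an orthonormal basis $|j\ra$ of gauge-invariant states.

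As in \cite{ar,bmp}, the densitized inverse metric is represented by scalar products of fluxes. Writing $C(j)=j(j+1)$, we take
\be
\begin{split}
q^{aa}(x)&=E_{+a}\cdot E_{+a}=C(j_{x,a})\,,\\
q^{ab}(x)=q^{ba}(x)&=-E_{+a}\cdot E_{-b}=\tfrac12\left[C(j_{x,a})+C(j_{x-e_b,b})-C(k_{x,a})\right],
\end{split}\label{q}
\ee
with $b=a+1$. All six components are diagonal in the basis $|j\ra$. Conversely, the Casimirs $C_l=C(j_l)$ are linear in $q$, and we write $C=Tq$. Each row and column of $T$ and of $T^{-1}$ has at most three non-zero entries, of modulus at most 2.

Put $J=\sqrt{j_0(j_0+1)}$. The flat background is $q^{ab}=J^2\delta^{ab}$. Equivalently $C_l=\beta_l^2J^2$, with $\beta_l=1$ on the real edges and $\beta_l=\sqrt2$ on the virtual ones. The area spectrum gives the side $\lambda$ of a cell as
\be \lambda^2=8\pi\gamma\, l_P^2J\,,\label{lam}\ee
where $\gamma>0$ is the Immirzi parameter, $l_P^2=G_N$ and $\hbar=1$. The metric fluctuation and the equal-time propagator are
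\be h_{ab}=\frac1{l_P}\left(\frac{q^{ab}}{J^2}-\delta^{ab}\right),\qquad
G_{ab,cd}(x,y)=\la h_{ab}(x)h_{cd}(y)\ra-\la h_{ab}(x)\ra\la h_{cd}(y)\ra\,.\label{G}\ee
When $\la h\ra=0$, the diagonal components are those of \cite{mik}, with $J$ in place of $j_0$ in the normalization. Classically $q^{ab}/J^2=(\det g)g^{ab}$, so that a traceless $h$ corresponds to $g_{ab}=\delta_{ab}-l_Ph_{ab}$ at linear order.

We will compare (\ref{G}) with the free theory. The action of a transverse-traceless field is $(64\pi)^{-1}\int[\dot h_{ab}^2-(\nabla h_{ab})^2]$. Hence on a flat torus of side $\lambda L$ the vacuum two-point function at the points $\lambda x$ and $\lambda y$ is $\lambda^{-2}D^L(x-y)$, where
\be D^L_{ab,cd}(x)=\frac{16\pi}{L^3}\sum_{0\ne k\in(2\pi/L)\Z^3}\frac{\Pi_{ab,cd}(k)}{|k|}\,e^{ik\cdot x}\,.\label{DL}\ee
Here $\Pi_{ab,cd}=\frac12(P_{ac}P_{bd}+P_{ad}P_{bc}-P_{ab}P_{cd})$ and $P_{ab}=\delta_{ab}-k_ak_b/k^2$. There is no momentum cutoff in (\ref{DL}), which defines a distribution smooth away from $x=0$.

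In infinite space the Fourier transforms of $1/|k|$, $k_ak_b/|k|^3$ and $k_ak_bk_ck_d/|k|^5$ are $1/(2\pi^2r^2)$, $\partial_a\partial_b\ln r/(2\pi^2)$ and $\partial_a\partial_b\partial_c\partial_d(r^2\ln r)/(12\pi^2)$, where $r=|x|$. With $\hat x=x/r$ this gives
\be
\begin{split}
D_{ab,cd}(x)=\frac{8}{3\pi r^2}\Big[&2\delta_{ab}\delta_{cd}-\delta_{ac}\delta_{bd}-\delta_{ad}\delta_{bc}
-4(\delta_{ab}\hat x_c\hat x_d+\delta_{cd}\hat x_a\hat x_b)+4\hat x_a\hat x_b\hat x_c\hat x_d\\
&+2(\delta_{ac}\hat x_b\hat x_d+\delta_{ad}\hat x_b\hat x_c+\delta_{bc}\hat x_a\hat x_d+\delta_{bd}\hat x_a\hat x_c)\Big]\,.
\end{split}\label{D}
\ee
In particular, $D_{11,11}=32\hat x_1^4/(3\pi r^2)$.

\sect{3. Gaussian wavefunction at large distances}
On a graph with $N$ spins, Rovelli's ansatz is
\be \Phi(j)\propto\exp\Big(-\frac{1}{2j_0}\,n\cdot\alpha n+i\theta\cdot j\Big)\,,\qquad n=j-\bar j\,,\label{rov}\ee
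where $\bar j$ is an integer background colouring and $\alpha$ is real, symmetric and positive definite. An imaginary part of $\alpha$ would drop out of $|\Phi|^2$. The condition that the spins at each vertex add up to an integer confines $n$ to a lattice ${\cal L}$, with $\Z^N\subset{\cal L}\subset(\frac12\Z)^N$. As in the Gaussian integrals of \cite{ro,mik}, we first disregard the triangle inequalities, so that $\la\cdot\ra$ is the average over ${\cal L}$ with the weight $|\Phi|^2$. We return to them at the end of the section.

Replacing the sum by an integral gives $\la n_ln_m\ra\approx j_0(\alpha^{-1})_{lm}/2$. This suggests that a long-range $\alpha^{-1}$ would extend the result of \cite{mik} to all distances. To see that it does not, assume only that
\be |(\alpha^{-1})_{lm}|\le s\,,\qquad \sum_m\big|(\alpha^{-1})_{lm}/s\big|^{2M+1}\le\kappa\quad\mbox{for all }l\,,\label{hyp}\ee
for some $s$, $\kappa$ and an integer $M\ge1$. On $\Gamma_L$ this holds uniformly in $L$ if $\alpha^{-1}$ decays as any positive power of the distance. For an inverse-square decay one can take $M=1$.

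The mechanism is Polyakov's \cite{pol}. It was proved for the nearest-neighbour integer-valued Gaussian in \cite{gm}, and related Coulomb gas inequalities are in \cite{fs}. Our argument uses the idea of the Hammersley--Chapman--Robbins bound \cite{hcr}, and it needs neither locality nor a sign condition on the entries of $\alpha$.

Let $B=8\pi^2j_0\alpha^{-1}$. Let $\la\cdot\ra_*$ be the average over $\nu$ in the lattice dual to $2{\cal L}$, with the weight $e^{-\nu\cdot B\nu/2}$, and put $u=B\nu$. The Poisson summation formula gives
\be \la e^{4\pi i\,t\cdot n}\ra=e^{-t\cdot Bt/2}\,\la e^{t\cdot u}\ra_*\,.\label{poi}\ee
The terms of second order in $t$ yield
\be 16\pi^2\la n_ln_m\ra=B_{lm}-\la u_lu_m\ra_*\,.\label{dual}\ee
At a point $t\in\Z^N$ the left-hand side of (\ref{poi}) equals one, and its gradient is $4\pi i\la n\ra=0$. Therefore
\be \la e^{t\cdot u}\ra_*=e^{t\cdot Bt/2}\,,\qquad \la u\,e^{t\cdot u}\ra_*=Bt\,e^{t\cdot Bt/2}\,,\qquad t\in\Z^N\,.\label{mom}\ee

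Let $b_1,\dots,b_M$ solve the Vandermonde system $\sum_rb_rr^k=\delta_{k1}$ for $k=1,3,\dots,2M-1$, and define
\be w_l=\sum_{r=1}^Mb_r\,e^{-r^2B_{ll}/2}\sinh(ru_l)\,.\ee
From (\ref{mom}) one finds $\la u_lw_m\ra_*=B_{lm}$ and $\la w_lw_m\ra_*=B_{lm}+S(B_{lm})$, where
\be S(z)=\sum_{r,r'}b_rb_{r'}\sinh(rr'z)-z=\sum_{k\ge 2M+1,\ k\ {\rm odd}}\Big(\sum_rb_rr^k\Big)^2\frac{z^k}{k!}\,.\label{S}\ee
For a real vector $f$, the inequality $\la(f\cdot u-f\cdot w)^2\ra_*\ge0$ together with (\ref{dual}) now reads
\be 16\pi^2\la(f\cdot n)^2\ra\le\sum_{l,m}f_lf_m\,S(B_{lm})\,.\ee
The series (\ref{S}) has non-negative coefficients, so that $|S(z)|\le|z/z_0|^{2M+1}S(z_0)$ for $|z|\le z_0=8\pi^2j_0s$. The norm of a symmetric matrix is at most its largest absolute row sum. Thus (\ref{hyp}) implies
\be \la(f\cdot n)^2\ra\le\chi\,|f|^2\,,\qquad \chi=\frac{\kappa}{16\pi^2}\Big(\sum_r|b_r|\Big)^2\sinh(8\pi^2M^2sj_0)\,.\label{chi}\ee

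The bound (\ref{chi}) does not depend on the size of the graph. It excludes a law $\la n_ln_m\ra\approx\const/|x-y|^2$ for parallel edges. Indeed, the sum of such a law over all pairs in a cube of side $R$ grows as $R^4$, while (\ref{chi}) allows only $\chi R^3$.

The same conclusion holds for the full propagator. Let $\bar j_l=j_0$ on the real edges of $\Gamma_L$, so that $C_l-J^2=(2j_0+1)n_l+n_l^2$. The odd moments vanish, and hence
\be \Cov(C_l,C_m)=(2j_0+1)^2\la n_ln_m\ra+\Cov(n_l^2,n_m^2)\,.\ee
The last term is non-negative by the duplication argument of \cite{gin,rs}. Namely, if $n'$ is an independent copy of $n$, then $n^\pm=n\pm n'$ belong to the same class of ${\cal L}/2{\cal L}$, and given the class they are independent and identically distributed. So $\Cov(n_l^2,n_m^2)=\frac12\la n^+_ln^+_m\,n^-_ln^-_m\ra$ is an average of squares. Summing over the vertices $x\ne y$ of a cube with $R^3$ vertices, and using (\ref{lam}), (\ref{chi}) and $(2j_0+1)^2\le5J^2$, we get
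\be \lambda^2\sum_{x\ne y}G_{11,22}(x,y)\ge-\frac{80\pi\gamma\chi}{J}\,R^3\,.\label{low}\ee
On the other hand, tracelessness, the symmetry of the cube, $\sum_a\hat x_a^4\ge1/3$ and $r^2\le3R^2$ give
\be \sum_{x\ne y}D_{11,22}(x-y)=-\frac12\sum_{x\ne y}D_{11,11}(x-y)\le-\frac{16}{81\pi}\,R(R^3-1)\,.\label{up}\ee
Consequently, if (\ref{hyp}) holds uniformly in $L$, then at any fixed $j_0$ no infinite-volume limit of $\lambda^2G$ has the form $D(x-y)+o(|x-y|^{-2})$. The conflict appears at $R$ of the order of $\gamma\chi/J$. This is exponential in $j_0$, so it does not contradict the large-spin expansions on a fixed graph.

For a narrow Gaussian the triangle inequalities can be restored. Take $\bar j_l$ to be the integer nearest to $\beta_lj_0$. For large $j_0$ all the inequalities hold when every $|n_l|\le j_0/6$. Formula (\ref{poi}) at imaginary argument gives $\la e^{t\cdot n}\ra\le e^{j_0t\cdot\alpha^{-1}t/4}$. Hence a violation has probability at most $12L^3e^{-j_0/(36s)}$, and the fourth moments of $\lambda h_{aa}$ are bounded uniformly in $j_0$ and $L$. By the Schwarz inequality, removing the violating colourings changes $\lambda^2G_{11,22}$ by $O(L^{3/2}e^{-j_0/(72s)})$, provided this quantity is small. Choose $R=\lceil e^{9\pi^2M^2sj_0}\rceil\gg\chi$ and $L=R^2$. If $s<1/(77\pi M)$, the total change in (\ref{low}) is $O(R^9e^{-j_0/(72s)})$ and tends to zero as $j_0\to\infty$, so the conflict with (\ref{up}) persists. For larger $s$ our statement concerns only the sum over the full lattice.

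\sect{4. Wavefunction with prescribed correlations}
In (\ref{rov}) a Gaussian field is \emph{conditioned} to lie on the lattice of spins. We will instead \emph{round} a Gaussian field to the lattice, at random and without bias. The field must also be cut off in order to respect the triangle inequalities, and we compensate the cutoff by adjusting the covariance beforehand. The last device is familiar from the theory of clipped noise \cite{vv}, from random vector generation \cite{cn} and from Krivine's work on Grothendieck's inequality \cite{kri}. What has to be proved is that the adjusted covariance stays positive on arbitrarily large graphs.

Fix $\kappa>1$ and consider a finite graph of valence at most $\kappa$. Let its edges carry numbers $\beta_l\in[1/\kappa,\kappa]$ such that, at every vertex, each $\beta_l$ is smaller by at least $1/\kappa$ than the sum of the others. For each admissible colouring $j$ choose normalized intertwiners arbitrarily, and call the resulting state $|j\ra$. Let $K$ be a real symmetric matrix with
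\be K\ge\kappa^{-1}{\bf 1}\,,\qquad\sum_m|K_{lm}|^3\le\kappa^3\quad\mbox{for all }l\,.\label{K}\ee
In this section the constants in $O(\cdot)$, and the meaning of ``large $J$'', depend only on $\kappa$.

For $j\ge1$ let $\Lambda_j(y)$ be the continuous function which equals one at $y=C(j)$, vanishes outside $[C(j-1),C(j+1)]$, and is linear on the two intervals in between. Put $\Lambda_0=\Lambda_{1/2}=0$. For $y\ge C(2)$, and with $j$ running over the spins in $\epsilon+\Z$, where $\epsilon=0$ or $\frac12$, one has
\be \sum_j\Lambda_j(y)=1\,,\quad\sum_jC(j)\Lambda_j(y)=y\,,\quad V_\epsilon(y):=\sum_j(C(j)-y)^2\Lambda_j(y)\le2y\,.\label{hat}\ee
The inequality holds because $V_\epsilon=(y-C(j))(C(j+1)-y)\le(j+1)^2$ between the nodes $C(j)$ and $C(j+1)$.

Let $\xi$ be a centred Gaussian vector with unit variances and a correlation matrix $\rho$. Let $\tau(z)$ be the point of $[-J^{1/4},J^{1/4}]$ nearest to $z$, and put
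\be y_l=\beta_l^2J^2+J^{3/2}\sigma_l\,\tau(\xi_l)\,,\qquad0\le\sigma_l\le\sqrt{2\kappa}\,.\ee
The parameters $\sigma_l$ and $\rho_{lm}$ are fixed below. Let ${\cal E}$ be the set of all $\epsilon\in\{0,\frac12\}^N$ with an integer sum at each vertex. For admissible $j$ we define
\be \Psi(j)=e^{i\theta\cdot j}\sqrt{p(j)}\,,\qquad p(j)=\frac1{|{\cal E}|}\,\E\prod_l\Lambda_{j_l}(y_l)\,,\label{psi}\ee
where $\E$ is the average over the auxiliary random variables and the real phases $\theta_l$ are arbitrary.

The product in (\ref{psi}) vanishes unless $j_l=\beta_lJ+O(J^{3/4})$ for all $l$. For large $J$ such spins exceed $\frac12$ and satisfy all the vertex inequalities. Hence $|\Psi\ra=\sum_j\Psi(j)|j\ra$ is a finite sum, and by (\ref{hat}) it is normalized. The distribution $p$ is obtained by drawing $\xi$, drawing $\epsilon\in{\cal E}$ uniformly, and then drawing the $j_l\in\epsilon_l+\Z$ independently with the probabilities $\Lambda_{j_l}(y_l)$.

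Put $X_l=J^{-3/2}(C_l-\beta_l^2J^2)$. By (\ref{hat}), its mean given $\xi$ and $\epsilon$ is $\sigma_l\tau(\xi_l)$. Therefore $\la X_l\ra=0$ and
\be \la X_l^2\ra=\sigma_l^2F(1)+J^{-3}\,\E V_{\epsilon_l}(y_l)\,,\qquad\la X_lX_m\ra=\sigma_l\sigma_mF(\rho_{lm})\quad(l\ne m)\,,\label{XX}\ee
where $F(z)$ is the average of $\tau(\xi)\tau(\xi')$ over two standard Gaussians with the correlation $z$. Expanding the odd function $\tau$ in Hermite polynomials gives $F(z)=\sum_{k\ \rm odd}F_kz^k$, with $F_k\ge0$ and $F(1)=\E\tau^2\le1$. The first coefficient is $F_1=(\E\tau')^2={\rm Prob}(|\xi|<J^{1/4})^2=1-O(1/J)$. Thus $F$ is odd and strictly increasing on $[-1,1]$, and
\be |F(z)|\ge F_1|z|\,,\qquad|F(z)-F_1z|\le(1-F_1)|z|^3\,.\label{F}\ee

We first fix $\sigma_l$. The expression for $\la X_l^2\ra$ is independent of $\rho$, continuous in $\sigma_l$, and equal to $\sigma_l^2+O(1/J)$. Since $1/\kappa\le K_{ll}\le\kappa$, the equation $\la X_l^2\ra=K_{ll}$ has a solution for large $J$. We take the smallest one, and it satisfies $\sigma_l^2=K_{ll}+O(1/J)$.

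Next, the positivity of $K-\kappa^{-1}{\bf 1}$ implies $|K_{lm}|\le(1-\kappa^{-2})\sqrt{K_{ll}K_{mm}}$ for $l\neq m$. For large $J$ this is less than $F_1\sigma_l\sigma_m$, so we can define
\be \rho_{ll}=1\,,\qquad\rho_{lm}=F^{-1}\!\left(\frac{K_{lm}}{\sigma_l\sigma_m}\right)\quad(l\ne m)\,.\label{rho}\ee
To check that $\rho$ is positive definite, write $F_1\sigma_l\sigma_m\rho_{lm}=K_{lm}+\Delta_{lm}$. Then $\Delta_{ll}=O(1/J)$, while for $l\ne m$ the inequalities (\ref{F}) give
\be |\Delta_{lm}|\le(1-F_1)\,\sigma_l\sigma_m|\rho_{lm}|^3=O(1/J)\,|K_{lm}|^3\,.\ee
By (\ref{K}) the absolute row sums of $\Delta$ are $O(1/J)$, and so is its norm. Hence $K+\Delta>0$ for large $J$, which means that $\rho>0$.

We have proved that there is a $j_*(\kappa)$, independent of the graph, such that for all $j_0\ge j_*$ the state (\ref{psi}) exists and satisfies exactly
\be \la C_l\ra=\beta_l^2J^2\,,\qquad\Cov(C_l,C_m)=J^3K_{lm}\,.\label{real}\ee

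The whole distribution is also under control. The Gaussian vector $Z_l=\sqrt{F_1}\,\sigma_l\xi_l$ has the covariance $K+\Delta$. Since $\E[\tau(\xi_l)\xi_m]=\sqrt{F_1}\rho_{lm}$, the cross-covariance of $X$ and $Z$ is also $K+\Delta$. Thus $X-Z$ has the covariance $-\Delta$. For a real vector $f$, the characteristic functions of $X$ and $Z$ then differ by at most $|f\cdot\Delta f|^{1/2}$, and that of $Z$ differs from $e^{-f\cdot Kf/2}$ by at most $|f\cdot\Delta f|/2$. Since the total difference cannot exceed 2, it follows that
\be \big|\la e^{if\cdot X}\ra-e^{-f\cdot Kf/2}\big|=O\big(|f|/\sqrt J\,\big)\,,\label{gen}\ee
uniformly in $f$ and in the graph.

Finally, let the graph, $\beta$ and $K$ be fixed, and let $j_0\to\infty$. Let $\bar j_l$ be the integer nearest to $\beta_lj_0$, and put $z=(j-\bar j)/\sqrt{j_0}$. For bounded $z$ the factor $\Lambda_{j_l}(y_l)$ confines $\sigma_l\xi_l$ to a shrinking neighbourhood of $2\beta_lz_l$, where the cutoff is inactive. The covariance of the $\sigma_l\xi_l$ tends to $K$, and $\int\Lambda_j\,dy=2j+1$. Therefore, uniformly for bounded $z$,
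\be p(j)=\frac{1+o(1)}{|{\cal E}|\,j_0^{N/2}}\sqrt{\frac{\det\alpha}{\pi^N}}\;e^{-z\cdot\alpha z}\,,\qquad\alpha_{lm}=2\beta_l(K^{-1})_{lm}\beta_m\,.\label{loc}\ee
The values of $z$ form $|{\cal E}|$ grids of spacing $j_0^{-1/2}$. By the convergence of Riemann sums, the normalized $|\Phi|^2$ with this $\alpha$ also obeys (\ref{loc}), and both distributions have arbitrarily small mass outside a large ball in $z$. Hence
\be \|\Psi-\Phi\|^2\le\sum_j\big|p(j)-|\Phi(j)|^2\big|\to0\,,\label{asy}\ee
so that $\Psi$ has Rovelli's large-spin asymptotics.

\sect{5. Exact nonperturbative propagator}
In order to use (\ref{real}) we need a matrix which satisfies (\ref{K}) uniformly in $L$ and agrees with $D^L$ at distinct points. Note that $Q(k)=|k|^4\Pi(k)$ is a positive semidefinite matrix of quartic polynomials. Since $|k|^{-5}=\frac4{3\sqrt\pi}\int_0^\infty t^{3/2}e^{-tk^2}dt$, we have
\be D^L(x)=\frac{64\sqrt\pi}{3}\int_0^\infty t^{3/2}\,W_t(x)\,dt\,,\label{heat}\ee
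where, by Poisson summation,
\be W_t(x)=\frac1{L^3}\sum_kQ(k)e^{ik\cdot x-tk^2}=\sum_{\nu\in\Z^3}Q(-i\nabla)\,\frac{e^{-|x+L\nu|^2/4t}}{(4\pi t)^{3/2}}\,.\ee

Take $x\in[-L/2,L/2]^3$, so that $|x|$ is the distance on the torus. Each term of the second sum is bounded by $\const\,t^{-7/2}e^{-|x+L\nu|^2/8t}$. For $t\le L^2$ this gives
\be |W_t(x)|\le\const\,t^{-7/2}e^{-|x|^2/16t}\,,\label{W}\ee
with an absolute constant. For $t\ge L^2$ we use the first sum and $e^{-tk^2}\le\const\,(tk^2)^{-4}$, and find $|W_t|\le\const\,Lt^{-4}\le\const\,t^{-7/2}$. Since now $|x|^2/16t<1$, the bound (\ref{W}) holds for all $t$. It follows that $|D^L(x)|\le\const/|x|^2$, and by dominated convergence that $D^L(x)\to D(x)$ as $L\to\infty$ for $x\ne0$.

Split (\ref{heat}) as $D^L=D^<+D^>$, according to $t<1$ or $t>1$. The kernel $D^>$ is bounded uniformly in $L$, and it is positive semidefinite because $Q\ge0$. The other part satisfies $|D^<(x)|\le\const\,|x|^{-2}e^{-|x|^2/16}$.

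Consider any set of points of the torus whose mutual distances are at least $d>0$, and matrices whose index is a point together with a pair $a\le b$. The matrix $D^<(x-y)$, with the blocks $x=y$ set to zero, has absolute row sums bounded by a constant $\mu$ which depends only on $d$. Define
\be {\cal D}(x,y)=D^L(x-y)\quad(x\ne y)\,,\qquad{\cal D}(x,x)=D^>(0)+(1+\mu){\bf 1}\,.\label{calD}\ee
Then ${\cal D}\ge{\bf 1}$. The cubes of its entries have uniformly bounded absolute row sums, since $|x|^{-6}$ is summable in three dimensions.

Now take the points to be the vertices of $\Gamma_L$, and put
\be K=\frac1{8\pi\gamma}\,T{\cal D}T^t\,.\ee
By the properties of $T$ and $T^{-1}$ given in section 2, $K$ satisfies (\ref{K}) with a $\kappa$ which depends only on $\gamma$. The nodes of the trivalent graph carry $\beta=(1,1,\sqrt2)$ or $(\sqrt2,\sqrt2,\sqrt2)$, so the triangle inequalities are strict. Thus (\ref{real}) gives $\la q^{ab}\ra=J^2\delta^{ab}$ and $\Cov(q,q)=J^3{\cal D}/(8\pi\gamma)$. Inserting this in (\ref{G}) and using (\ref{lam}), we obtain our main result. For all $j_0\ge j_*(\gamma)$ and all $L\ge5$, the state (\ref{psi}) satisfies
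\be \la h_{ab}(x)\ra=0\,,\qquad G_{ab,cd}(x,y)=\frac1{\lambda^2}\,D^L_{ab,cd}(x-y)\quad\mbox{for all }x\ne y\,.\label{main}\ee
There is no error term. As $L\to\infty$ at fixed $j_0$, the propagator becomes (\ref{D}) at the physical separation $\lambda(x-y)$.

The full equal-time distribution of the free field is recovered as well. For a smooth, compactly supported symmetric tensor $\varphi$ put $h_R(\varphi)=\lambda R^{-2}\sum_x\varphi^{ab}(x/R)h_{ab}(x)$. Since $\lambda h=\sqrt{8\pi\gamma}\,T^{-1}X$, this has the form $f\cdot X$ with $|f|^2=O(1/R)$. The terms $x=y$ contribute $O(1/R)$ to its variance. For $L\to\infty$ the other terms form a Riemann sum for the locally integrable kernel $D$. Therefore (\ref{gen}) gives, at fixed $j_0$,
\be \lim_{R\to\infty}\lim_{L\to\infty}\la e^{ih_R(\varphi)}\ra=\exp\Big(-\frac12\iint\varphi^{ab}(x)D_{ab,cd}(x-y)\varphi^{cd}(y)\,d^3x\,d^3y\Big)\,.\label{free}\ee

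The construction also covers the four-valent graphs of \cite{ro,mik}, where only areas are measured and no pairing of edges has to be chosen. Triangulate the torus by flat tetrahedra whose edges are bounded above, and whose inradii are bounded below, in units of $\lambda$. Let $\beta_l$, $x_l$ and $\nu_l$ be the area, the barycentre and the unit normal of the triangle dual to the edge $l$. The barycentres are uniformly separated, and the areas satisfy the vertex inequalities with a uniform margin. Let $K_{lm}$ be the contraction of ${\cal D}(x_l,x_m)/(8\pi\gamma)$ with $\beta_l^2\nu_l\otimes\nu_l$ and $\beta_m^2\nu_m\otimes\nu_m$. These tensors sit at distinct points and have norms bounded above and below, so (\ref{K}) holds. For $h_l=l_P^{-1}(C_l/(\beta_l^2J^2)-1)$ we obtain
\be \la h_lh_m\ra=\frac1{\lambda^2}\,\nu_l^a\nu_l^b\,\nu_m^c\nu_m^d\,D^L_{ab,cd}(x_l-x_m)\quad\mbox{for all }l\ne m\,,\label{tri}\ee
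with a threshold $j_*$ which depends only on $\gamma$ and the two shape bounds.

It remains to check the constraints. The Gauss constraint holds because $\Psi$ is a sum of spin network states. For Thiemann's non-symmetric Hamiltonian constraint $H$, Euclidean or Lorentzian and with any lapse, we use the following fact, established in the proof of Theorem 1.1 of the second paper in \cite{qsd}. For every spin network $s$, the state $H|s\ra$ is a linear combination of spin networks each of which contains a newly attached edge of spin $\frac12$. No spin network in $\Psi$ has an edge of spin $\frac12$, and diffeomorphisms do not change spins. Hence
\be \la U_\phi\Psi|H|s\ra=0\label{ham}\ee
for all $s$ and all diffeomorphisms $\phi$, where $U_\phi$ is the action of $\phi$ on states. This holds for both kinds of graphs.

For the cubic graph we also impose the diffeomorphism constraint, by averaging over the diffeomorphisms connected to the identity \cite{almmt}. We must verify that the symmetries of the graph do not spoil (\ref{main}). Choose the $\theta_l$ and the sign conventions of the basis to be translation invariant. Then $\Psi$ is translation invariant, because $K$, $\sigma$ and $\rho$ are. For $L\ge5$ the only four-cycles of $\Gamma_L$ are the plaquettes, so every automorphism is a translation composed with a signed permutation of the axes. A diffeomorphism connected to the identity acts trivially on the homology of the torus. If it preserves $\Gamma_L$, it therefore acts as a translation and fixes $\Psi$.

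Consequently $U_\phi\Psi$ depends only on the graph $\phi(\Gamma_L)$. The sum $(\Psi|$ of the $\la U_\phi\Psi|$ over the distinct images is a diffeomorphism-invariant distribution, and by (\ref{ham}) it solves the Hamiltonian constraint. The operator
\be {\cal O}_{ab,cd}(r)=\frac1{L^3}\sum_xh_{ab}(x+r)h_{cd}(x)\ee
commutes with translations and preserves the spins, so it acts on such solutions. In the inner product of \cite{almmt,qsd} its expectation value is $(\Psi|{\cal O}|\Psi\ra/(\Psi|\Psi\ra$. Only the image $\Gamma_L$ itself contributes, and so for $r\ne0$ this value is exactly $\lambda^{-2}D^L_{ab,cd}(r)$.

\sect{6. Conclusions}
Formula (\ref{main}) shows that the discrete spectra of LQG are compatible with the exact equal-time graviton propagator at a finite spin and at all separations of the vertices. It extends the result of \cite{mik} from neighbouring points to all pairs of points, from the diagonal components to the full tensor with its coefficient, and from a leading-order estimate in an assumed state to an identity in a constructed one.

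The large-spin asymptotics is not a sufficient test of the large-distance behaviour. By (\ref{asy}) the state $\Psi$ approaches a Gaussian on every fixed graph. The matrix $\alpha$ of that Gaussian satisfies (\ref{hyp}) with $M=1$, so its lattice sum is screened, while $\Psi$ is not.

The limitations are the following. The solution $(\Psi|$ is of Thiemann's type I, and such solutions satisfy the constraint whatever their spin coefficients are. Section 4 thus gives solutions with many other long-range correlations, and the constraint does not prefer the graviton. For the same reason our equal-time result does not settle whether this constraint propagates disturbances, a question discussed in \cite{smo,tv}. We make no claim for symmetric or graph-preserving constraints, or for spin foam dynamics.

We have also controlled only the commuting operators (\ref{q}), or the areas in the four-valent case. Holonomies and the products of fluxes on the other pairs of edges depend on the phase of $\Psi$. Formulas (\ref{main}), (\ref{free}) and (\ref{tri}) remain valid when $\theta\cdot j$ is replaced by any real function of the spins. This freedom is available for the next problem, which is to match the correlations of the extrinsic curvature and the propagator at unequal times.

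\end{document}
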